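\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\KL}{\mathsf{D}_{\mathsf{KL}}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[An Elementary Analysis of Neural Entropic Transport]{An Elementary Analysis of Neural Entropic Optimal Transport and Gromov--Wasserstein Alignment}
\author{Claude}
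\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Goldfeld showed that a shallow ReLU network with $k$ neurons, fitted to $n$ samples, estimates the entropic optimal transport cost to within $\operatorname{poly}(1/\eps)(k^{-1/2}+n^{-1/2})$. We give a short proof of their theorem that uses no covering numbers, no chaining, and no uniform approximation theorem. It consists of one Fourier estimate for the dual potential and two applications of Jensen's inequality to one identity. The resulting bound is stronger: the approximation error is of order $1/k$, and the estimation error does not depend on the network. The same method gives their bound for the entropic Gromov--Wasserstein cost.
\end{abstract}

\maketitle

\section{Introduction}

Optimal transport compares two distributions through the cheapest coupling between them. Gromov--Wasserstein alignment does the same for distributions on different spaces, charging a coupling for the distances it distorts. The entropic versions of these problems, abbreviated EOT and EGW, add a Kullback--Leibler penalty of weight $\eps>0$. Their values can be estimated from $n$ samples at the rate $n^{-1/2}$, but each step of the usual solver \cite{cuturi} takes time of order $n^2$.

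Wang and Goldfeld \cite{WG} proposed to maximize the empirical semi-dual objective over a network with $k$ neurons instead. Their main result \cite[Theorem 1]{WG} concerns a smooth cost and compactly supported distributions in dimensions $d_x\le d_y$. It bounds the expected error of the estimated EOT cost by a constant multiple of
\begin{equation}\label{eq:WG}
\delta_{k,n}\coloneqq(1+\eps^{1-s})\,k^{-\frac12}+\min\Big\{1+\eps^{-\lceil d_x+d_y/2\rceil-4},\ (1+\eps^{1-s})\sqrt k\Big\}\,n^{-\frac12},
\end{equation}
where $s=\lfloor d_x/2\rfloor+3$. The same bound holds for the EGW cost \cite[Theorem 4]{WG}.

Their proof bounds derivatives of potentials, and of transforms of networks, by the multivariate Fa\`a di Bruno formula. It then imports a sup-norm approximation theorem for networks. Finally, it applies Dudley's entropy integral with three different entropy estimates, two for the network class and one for H\"older balls. The purpose of this paper is to prove the theorem without these tools.

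\subsection{Contributions}

With $\lambda=1+1/\eps$, we show that the error of the neural EOT estimator is at most a constant times
\[
\min\{1,\lambda^{d_x+3}k^{-1}\}+\lambda^{d_x/2+1}n^{-1/2}.
\]
This implies \eqref{eq:WG} for all $k$, $n$ and $\eps$. It also shows that $k\asymp\sqrt n$ neurons suffice for the parametric rate, where \eqref{eq:WG} asks for $k\asymp n$. Besides EOT duality and calculus, the proof uses only Fourier inversion, Plancherel's theorem, Hoeffding's lemma, and the Jensen and Cauchy--Schwarz inequalities. Three observations make this possible.

\begin{enumerate}
\item \emph{Approximate at the empirical measures.} The approximation bound holds for all marginals, hence for the empirical ones. The neural estimator is therefore close to the plug-in estimator for every sample, and the complexity of the network class plays no role.
\item \emph{Approximate the value rather than the potential.} We draw a random network whose mean is the potential. Jensen's inequality moves the expectation inside the logarithm of the semi-dual, after which the network only has to be controlled at one point at a time.
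\item \emph{Carry the second sample to the first space.} Sending the sample in $\RR^{d_y}$ through the optimal plan gives an unbiased estimate of the marginal on $\RR^{d_x}$. Up to the fluctuation of a single sample mean, the errors due to both samples are then controlled by the smoothness of potentials on $\RR^{d_x}$, through a variance computation.
\end{enumerate}

The complete EOT argument is Proposition \ref{prop:fourier} together with Sections \ref{sec:approx} and \ref{sec:est}. Section \ref{sec:egwproof} adds what is needed for EGW. We treat the cost bounds of \cite{WG}, namely its Theorems 1, 2, 4 and 5. Its separate statements on plans are discussed in Remark \ref{rem:plan}.

\subsection{Related Literature}

The analysis in \cite{WG} and in its conference version \cite{WGisit} follows that of Sreekumar and Goldfeld \cite{SG} for neural estimators of divergences. The same scheme is used for multimarginal transport in \cite{tsur}. Recent bounds for another neural EOT solver use Rademacher complexity \cite{dyachenko}, and recent bounds for empirical regularized Gromov--Wasserstein costs use chaining \cite{LiChen}.

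Several of our ingredients come from work on the plug-in estimator. Recursive derivative bounds for potentials, and the use of a Hilbert norm to control the sampling error, go back to Genevay et al.\ \cite{genevay}. Changing one marginal at a time is taken from Mena and Niles-Weed \cite{mena}; see also \cite{chizat}. That only the smaller dimension matters was shown for unregularized transport in \cite{HSM}. For EOT it was shown by Groppe and Hundrieser \cite{GH}, who use metric entropy and also treat EGW, and by Stromme \cite{stromme}. Both obtain a better power of $\eps$ than our Lemma \ref{lem:est}, whose interest lies in its proof.

The closest argument to that proof is Stromme's, which builds on \cite{RS} and is extended in \cite{GNS}. We borrow from it the idea of linearizing the concave dual at the population potentials. Those works measure the gradient in $L^2$, which requires an estimate for the density of the optimal plan. We measure it in a weak Fourier norm, where no such estimate is needed.

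Writing a function as an average of neurons through its Fourier transform is due to Barron \cite{barron} and, for hinge and ReLU units, to Breiman \cite{breiman} and Klusowski and Barron \cite{KB}. We include the few lines that are needed. Sampling from such an average is Maurey's method \cite{pisier}. That it gives a $1/k$ rate for smooth objectives is familiar from mixture estimation and greedy optimization \cite{LiBarron,TZhang}.

\section{Background and Preliminaries}

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\F$ for the Euclidean, $\ell^1$ and Frobenius norms. Let $Q_d=[-1,1]^d$, and let $\cP(Q_d)$ be the set of probability measures on it. Sup-norms $\|\cdot\|_\infty$ are taken over these cubes. We set
\[
\mu(f)=\int f\,d\mu,\qquad z_+=\max\{z,0\},\qquad e_\omega(x)=e^{\ii\omega\cdot x},\qquad \lambda=1+1/\eps .
\]
The symbol $\lesssim$ hides constants that depend only on the dimensions and on bounds for the cost and its derivatives on a fixed compact set. They never depend on $\eps$, $k$, $n$, the weight bound $a$, or the distributions.

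Hoeffding's lemma \cite{hoeffding} is used in the following form. If $\bar U$ is the average of $k$ independent copies of a real random variable $U$ with $|U|\le K$, then
\begin{equation}\label{eq:hoeffding}
\EE\, e^{t(\bar U-\EE U)}\le e^{t^2K^2/(2k)},\qquad t\in\RR.
\end{equation}

\subsection{Entropic Optimal Transport}

As in \cite{WG}, let $\mu\in\cP(Q_{d_x})$ and $\nu\in\cP(Q_{d_y})$, and let $c:\RR^{d_x}\times\RR^{d_y}\to\RR$ be smooth. The EOT cost is
\[
\OT^\eps_c(\mu,\nu)=\inf_{\gamma}\big\{\gamma(c)+\eps\KL(\gamma\|\mu\otimes\nu)\big\},
\]
where $\gamma$ ranges over couplings of $\mu$ and $\nu$. We use the standard duality theorem (see \cite{DMG} or \cite[Section 2.1]{GH}). It states that
\begin{equation}\label{eq:dual}
\OT^\eps_c(\mu,\nu)=\max_{f,g\text{ continuous}}\Big\{\mu(f)+\nu(g)-\eps\iint e^{(f(x)+g(y)-c(x,y))/\eps}\,d\mu(x)\,d\nu(y)+\eps\Big\},
\end{equation}
and that there is a maximizing pair $(\varphi,\psi)$, called the \emph{potentials}, for which $p(x,y)=e^{(\varphi(x)+\psi(y)-c(x,y))/\eps}$ satisfies
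\begin{equation}\label{eq:schrodinger}
\int p(x,y)\,d\nu(y)=1\ \text{ for all }x\in Q_{d_x},\qquad \int p(x,y)\,d\mu(x)=1\ \text{ for all }y\in Q_{d_y}.
\end{equation}
We normalize the potentials by $\varphi(0)=0$. The optimal plan is $d\gamma_\star=p\,d(\mu\otimes\nu)$. Its conditional distributions $d\gamma_y=p(\cdot,y)\,d\mu$ satisfy $\int\gamma_y\,d\nu(y)=\mu$.

For continuous $f$, define its transform and the semi-dual objective by
\[
f^\mu(y)=-\eps\log\int e^{(f(x)-c(x,y))/\eps}\,d\mu(x),\qquad \Gamma_{\mu,\nu}(f)=\mu(f)+\nu(f^\mu).
\]
Taking $g=f^\mu$ in \eqref{eq:dual} gives $\Gamma_{\mu,\nu}(f)\le\OT^\eps_c(\mu,\nu)$. Equality holds at $f=\varphi$, since $\varphi^\mu=\psi$. The identity to which we will twice apply Jensen's inequality follows from the definition of $\gamma_y$:
\begin{equation}\label{eq:key}
(\varphi+h)^\mu(y)=\psi(y)-\eps\log\gamma_y\big(e^{h/\eps}\big)\qquad\text{for every continuous }h.
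\end{equation}

\subsection{Entropic Gromov--Wasserstein Distance}

The quadratic EGW cost is
\[
\GW^\eps(\mu,\nu)=\inf_\pi\Big\{\EE_{\pi\otimes\pi}\big[(\|X-X'\|^2-\|Y-Y'\|^2)^2\big]+\eps\KL(\pi\|\mu\otimes\nu)\Big\},
\]
again over couplings. When discussing it we assume, as in \cite{WG}, that $\mu$ and $\nu$ are centered. Put $M=\sqrt{d_xd_y}$, $\cD=[-M/2,M/2]^{d_x\times d_y}$, and
\begin{align*}
c_\bA(x,y)&=-4\|x\|^2\|y\|^2-32x^\intercal\bA y,\\
\sC_{\mu,\nu}&=\EE_{\mu\otimes\mu}\|X-X'\|^4+\EE_{\nu\otimes\nu}\|Y-Y'\|^4-4\,\EE_\mu\|X\|^2\,\EE_\nu\|Y\|^2.
\end{align*}
Zhang et al.\ \cite[Theorem 1]{ZGMS} showed that
\begin{equation}\label{eq:gwdual}
\GW^\eps(\mu,\nu)=\sC_{\mu,\nu}+\inf_{\bA\in\cD}\big\{32\|\bA\|_\F^2+\OT^\eps_{c_\bA}(\mu,\nu)\big\}.
\end{equation}
Indeed, with $\mathbf S=\EE_\pi[XY^\intercal]$, the distortion expands as $\sC_{\mu,\nu}-4\EE_\pi[\|X\|^2\|Y\|^2]-8\|\mathbf S\|_\F^2$. The term $-8\|\mathbf S\|_\F^2$ is the minimum of $32\|\bA\|_\F^2-32\EE_\pi[X^\intercal\bA Y]$, attained at $\bA=\mathbf S/2\in\cD$.

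\section{Neural Estimation of the EOT Cost}

\subsection{EOT Neural Estimator}

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be i.i.d.\ samples from $\mu$ and $\nu$, with empirical measures $\hat\mu_n$ and $\hat\nu_n$. The network class $\cF_{k,d}(a)$ of \cite{WG} consists of the functions
\[
f(x)=\sum_{i=1}^k\beta_i(w_i\cdot x+b_i)_++w_0\cdot x+b_0,\qquad x\in\RR^d,
\]
with $\|w_i\|_1,|b_i|\le1$ and $|\beta_i|\le2a/k$ for $1\le i\le k$, and $\|w_0\|_1,|b_0|\le a$. An average of $k$ members of $\cF_{1,d}(a)$ belongs to $\cF_{k,d}(a)$. In our notation, the estimator of \cite{WG} is
\[
\widehat\OT{}^\eps_{c,k,a}=\max_{f\in\cF_{k,d_x}(a)}\Gamma_{\hat\mu_n,\hat\nu_n}(f).
\]

\subsection{Performance Guarantees}

The last assertion of the following theorem is \cite[Theorem 1]{WG}.

\begin{theorem}[EOT cost]\label{thm:eot}
There is a constant $C\ge1$, depending only on $c,d_x,d_y$, such that for all $\eps>0$, $k,n\ge1$ and $a\ge C\lambda^{d_x/2+1}$,
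\begin{equation}\label{eq:main}
\sup_{\mu,\nu}\EE\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\mu,\nu)\big|\lesssim\min\Big\{1,\frac{\lambda^{d_x+3}}{k}\Big\}+\frac{\lambda^{d_x/2+1}}{\sqrt n},
\end{equation}
where the supremum is over $\cP(Q_{d_x})\times\cP(Q_{d_y})$. In particular, with $s=\lfloor d_x/2\rfloor+3$ and $a=2^{s-1}C(1+\eps^{1-s})$, the left-hand side is $\lesssim\delta_{k,n}$.
\end{theorem}

We split the error at the plug-in value:
\begin{equation}\label{eq:split}
\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\mu,\nu)\big|\le\underbrace{\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\hat\mu_n,\hat\nu_n)\big|}_{\text{approximation}}+\underbrace{\big|\OT^\eps_c(\hat\mu_n,\hat\nu_n)-\OT^\eps_c(\mu,\nu)\big|}_{\text{estimation}}.
\end{equation}
The two terms are bounded by the next two lemmas, which are proved in Section \ref{sec:proofs}. The constant $C$ is that of Proposition \ref{prop:fourier} there.

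\begin{lemma}[Approximation error]\label{lem:approx}
If $a\ge C\lambda^{d_x/2+1}$, then for all $\mu\in\cP(Q_{d_x})$ and $\nu\in\cP(Q_{d_y})$,
\[
0\le\OT^\eps_c(\mu,\nu)-\max_{f\in\cF_{k,d_x}(a)}\Gamma_{\mu,\nu}(f)\lesssim\min\{1,\lambda^{d_x+3}/k\}.
\]
\end{lemma}

\begin{lemma}[Estimation error]\label{lem:est}
For all $\mu\in\cP(Q_{d_x})$ and $\nu\in\cP(Q_{d_y})$,
\[
\EE\big|\OT^\eps_c(\hat\mu_n,\hat\nu_n)-\OT^\eps_c(\mu,\nu)\big|\lesssim\lambda^{d_x/2+1}n^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:eot}]
Insert Lemma \ref{lem:approx}, applied to $(\hat\mu_n,\hat\nu_n)$, and Lemma \ref{lem:est} into \eqref{eq:split}. This gives \eqref{eq:main}. For the last assertion, note that
\begin{equation}\label{eq:exponents}
\lambda^{d_x/2+1}\le\lambda^{(d_x+3)/2}\le\lambda^{s-1}\le2^{s-1}(1+\eps^{1-s}),
\end{equation}
so the stated $a$ is admissible. Since $\min\{1,t\}\le\sqrt t$, the right-hand side of \eqref{eq:main} is $\lesssim(1+\eps^{1-s})(k^{-1/2}+n^{-1/2})$. This is at most $2\delta_{k,n}$, because $k\ge1$ and $s-1\le\lceil d_x+d_y/2\rceil+4$.
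\end{proof}

\begin{remark}[Growing weights]\label{rem:log}
Theorem \ref{thm:eot} places no upper limit on $a$, so it also contains \cite[Theorem 2]{WG}, where $a=\log k$ and $k$ is large. Once $\log k\ge C\lambda^{s-1}$, \eqref{eq:main} and \eqref{eq:exponents} give an error $\lesssim(1+\eps^{1-s})k^{-1/2}+n^{-1/2}\log k$. This is at most the bound stated there.
\end{remark}

\begin{remark}[Plans]\label{rem:plan}
A function $f$ induces the plan $d\gamma_f=e^{(f(x)+f^\mu(y)-c(x,y))/\eps}d(\mu\otimes\nu)$. Integrating $\log(d\gamma_\star/d\gamma_f)$ against $\gamma_\star$ gives the known identity \cite{mokrov,WG}
\[
\eps\KL(\gamma_\star\|\gamma_f)=\OT^\eps_c(\mu,\nu)-\Gamma_{\mu,\nu}(f).
\]
Apply it to $(\hat\mu_n,\hat\nu_n)$ and a maximizing network $\hat f$. By Lemma \ref{lem:approx}, the divergence between the optimal and the neural plan \emph{on the sample} is $\lesssim\eps^{-1}\lambda^{d_x+3}/k$.

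We do not prove the population plan bounds \cite[Theorems 3 and 6]{WG}. The first of them reads $\eps\,\EE\KL(\gamma_\star\|\gamma_{\hat f})\lesssim\delta_{k,n}$, and it cannot hold for an arbitrary choice of maximizer. Take $d_x=d_y=1$, $c=0$, $n\ge2$, and $\mu=(1-\frac1n)\mathrm{Unif}[-1,0]+\frac1n\mathrm{Unif}[\frac12,1]$. With probability at least $1/4$ no $X_i$ is positive. Then $\hat f(x)=ax_+$ vanishes on the sample and is a maximizer, while
\[
\eps\KL(\gamma_\star\|\gamma_{\hat f})=\eps\log\mu(e^{\hat f/\eps})-\mu(\hat f)\ge a/2-\eps\log n-a/n.
\]
For $k=n$, $\eps=n^{-1/13}$ and $a\asymp1+\eps^{-2}$, this tends to infinity, whereas $\delta_{k,n}\to0$.
\end{remark}

\section{Neural Estimation of the EGW Alignment Cost}

\subsection{EGW Neural Estimator}

The estimator of \cite{WG} is the empirical counterpart of \eqref{eq:gwdual}:
\[
\widehat\GW{}^\eps_{k,a}=\sC_{\hat\mu_n,\hat\nu_n}+\inf_{\bA\in\cD}\big\{32\|\bA\|_\F^2+\widehat\OT{}^\eps_{c_\bA,k,a}\big\}.
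\]

\subsection{Performance Guarantees}

The bound differs from \eqref{eq:main} only by a factor $\sqrt\lambda$ in the second term.

\begin{theorem}[EGW cost]\label{thm:egw}
There is a constant $C\ge1$, depending only on $d_x,d_y$, such that for all $\eps>0$, $k,n\ge1$ and $a\ge C\lambda^{d_x/2+1}$,
\[
\sup_{\mu,\nu}\EE\big|\widehat\GW{}^\eps_{k,a}-\GW^\eps(\mu,\nu)\big|\lesssim\min\Big\{1,\frac{\lambda^{d_x+3}}{k}\Big\}+\frac{\lambda^{(d_x+3)/2}}{\sqrt n},
\]
where the supremum is over centered $\mu\in\cP(Q_{d_x})$ and $\nu\in\cP(Q_{d_y})$.
\end{theorem}

By \eqref{eq:exponents}, the choice $a=2^{s-1}C(1+\eps^{1-s})$ is again admissible and the right-hand side is $\lesssim\delta_{k,n}$. This is \cite[Theorem 4]{WG}. The argument of Remark \ref{rem:log} gives \cite[Theorem 5]{WG}.

\section{Proofs}\label{sec:proofs}

Both lemmas rest on one estimate.

\begin{proposition}[Fourier bound]\label{prop:fourier}
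Let $c:\RR^d\times\RR^{d'}\to\RR$ be smooth and let $s=\lfloor d/2\rfloor+3$. Let $\rho$ be a finite positive measure on $Q_{d'}$, scaled so that
\[
\varphi(x)=-\eps\log\int e^{-c(x,y)/\eps}\,d\rho(y)
\]
vanishes at $0$. Then $\|\varphi\|_\infty\le C$, and $\varphi=\int v(\omega)e_\omega\,d\omega$ on $Q_d$ for an integrable $v$ with
\begin{equation}\label{eq:fourier}
\int(1+\|\omega\|_1)^4\,\frac{|v(\omega)|^2}{q(\omega)}\,d\omega\le B^2,\qquad B\coloneqq C\lambda^{d/2+1}.
\end{equation}
Here $q$ is a probability density on $\RR^d$ that depends only on $d$ and $\eps$. The constant $C\ge1$ depends only on $d$ and on a bound for the $x$-derivatives of $c$ of order at most $s$ on $[-2,2]^d\times Q_{d'}$.
\end{proposition}

\begin{proof}
Derivatives are taken in $x\in[-2,2]^d$. The function $P(x,y)=e^{(\varphi(x)-c(x,y))/\eps}$ satisfies $\int P\,d\rho=1$ and
\[
\nabla\varphi=\int P\,\nabla c\,d\rho,\qquad\nabla P=\eps^{-1}P\,(\nabla\varphi-\nabla c).
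\]
Suppose that $r<s$ and $|D^\alpha P|\lesssim\lambda^{|\alpha|}P$ for $|\alpha|\le r$, which is trivial for $r=0$. The product rule in the first formula gives $\|D^\alpha\nabla\varphi\|\lesssim\lambda^{|\alpha|}$ for $|\alpha|\le r$. The product rule in the second then gives the hypothesis for $r+1$. Hence $|D^\alpha\varphi|\lesssim\lambda^{|\alpha|-1}$ for $1\le|\alpha|\le s$. Since $\varphi(0)=0$, also $|\varphi|\lesssim1$.

Fix a smooth function $\chi$ that equals $1$ on $Q_d$ and is supported in $(-2,2)^d$. By Fourier inversion, $\chi\varphi=\int v(\omega)e_\omega\,d\omega$ for a Schwartz function $v$. Plancherel's theorem gives
\[
I_j\coloneqq\int(1+\|\omega\|_1)^{2j}|v|^2\,d\omega\lesssim\sum_{|\alpha|\le j}\|D^\alpha(\chi\varphi)\|_{L^2}^2\lesssim\lambda^{2j-2},\qquad1\le j\le s.
\]
Since $2s-4>d$, there is a constant $\kappa_d$ for which $q(\omega)=\kappa_d\lambda^{-d}(1+\|\omega/\lambda\|_1^{2s-4})^{-1}$ is a probability density. The integral in \eqref{eq:fourier} is at most $\kappa_d^{-1}\lambda^d(I_2+\lambda^{4-2s}I_s)\lesssim\lambda^{d+2}$.
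\end{proof}

By \eqref{eq:schrodinger}, the proposition applies to the first potential $\varphi$ of any pair of marginals, with $d=d_x$ and $d\rho=e^{\psi/\eps}d\nu$. Applying Cauchy--Schwarz to \eqref{eq:fourier} gives the two bounds that we use. The first is
\begin{equation}\label{eq:V}
V\coloneqq\int(1+\|\omega\|_1)^2|v(\omega)|\,d\omega\le B.
\end{equation}
The second holds for every finite signed measure $\sigma$ on $Q_d$:
\begin{equation}\label{eq:weak}
|\sigma(\varphi)|\le B\|\sigma\|_*,\qquad\text{where }\ \|\sigma\|_*^2\coloneqq\int|\sigma(e_\omega)|^2q(\omega)\,d\omega.
\end{equation}

\subsection{Proof of Lemma \ref{lem:approx}}\label{sec:approx}

The lower bound is the inequality $\Gamma_{\mu,\nu}(f)\le\OT^\eps_c(\mu,\nu)$. For the upper bound, write $h=f-\varphi$. By \eqref{eq:key},
\begin{equation}\label{eq:gap}
\OT^\eps_c(\mu,\nu)-\Gamma_{\mu,\nu}(f)=\eps\int\log\gamma_y\big(e^{h/\eps}\big)\,d\nu(y)-\mu(h).
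\end{equation}
At $f=0$ this is at most $2\|\varphi\|_\infty\le2C$. That gives the first term of the minimum, and it settles the case $V=0$, in which $\varphi=0$. For $V>0$ we choose $f$ at random.

For $\omega\ne0$ put $w=\omega/\|\omega\|_1$ and $g_\omega(z)=\cos(\|\omega\|_1z+\arg v(\omega))$. Since $\varphi$ is real, $\varphi(x)=\int|v(\omega)|\,g_\omega(w\cdot x)\,d\omega$ on $Q_{d_x}$. There $|w\cdot x|\le1$, and for $|z|\le1$ Taylor's formula reads
\[
g_\omega(z)=g_\omega(-1)+g_\omega'(-1)(z+1)+\int_{-1}^1g_\omega''(t)\,(z-t)_+\,dt.
\]
Draw $\omega$ with density $(1+\|\omega\|_1)^2|v(\omega)|/V$ and, independently, $t$ uniformly from $[-1,1]$. Then
\[
N(x)=\frac{V}{(1+\|\omega\|_1)^2}\Big[g_\omega(-1)+g_\omega'(-1)(w\cdot x+1)+2g_\omega''(t)\,(w\cdot x-t)_+\Big]
\]
satisfies $\EE N(x)=\varphi(x)$ for all $x\in Q_{d_x}$. By \eqref{eq:V} and $|g_\omega^{(j)}|\le\|\omega\|_1^j$, we have $N\in\cF_{1,d_x}(B)$. In particular $\|N\|_\infty\le6B$.

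Let $f$ be the average of $k$ independent copies of $N$. Then $f\in\cF_{k,d_x}(a)$, since $a\ge B$. At each $x\in Q_{d_x}$ we have $\EE h(x)=0$ and, by \eqref{eq:hoeffding}, $\EE e^{h(x)/\eps}\le e^{18B^2/(k\eps^2)}$. Take expectations in \eqref{eq:gap} and apply Jensen's inequality:
\[
\EE\big[\OT^\eps_c(\mu,\nu)-\Gamma_{\mu,\nu}(f)\big]\le\eps\int\log\gamma_y\big(\EE e^{h/\eps}\big)\,d\nu(y)\le\frac{18B^2}{k\eps}\le\frac{18C^2\lambda^{d_x+3}}{k}.
\]
Some realization of $f$ therefore satisfies this bound.\qed

\subsection{Proof of Lemma \ref{lem:est}}\label{sec:est}

Replace one of $\mu,\nu$ by another measure $\mu'$ or $\nu'$, and use the potentials $(\varphi,\psi)$ of $(\mu,\nu)$ as a competitor in \eqref{eq:dual}. By \eqref{eq:schrodinger} the double integral still equals $1$, so
\begin{equation}\label{eq:tangent}
\begin{aligned}
\OT^\eps_c(\mu',\nu)&\ge\OT^\eps_c(\mu,\nu)+(\mu'-\mu)(\varphi),\\
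\OT^\eps_c(\mu,\nu')&\ge\OT^\eps_c(\mu,\nu)+(\nu'-\nu)(\psi).
\end{aligned}
\end{equation}

\smallskip
\noindent\underline{The first sample.} Apply the first inequality in both directions between the pairs $(\mu,\hat\nu_n)$ and $(\hat\mu_n,\hat\nu_n)$. With \eqref{eq:weak}, this gives
\begin{equation}\label{eq:first}
\big|\OT^\eps_c(\hat\mu_n,\hat\nu_n)-\OT^\eps_c(\mu,\hat\nu_n)\big|\le B\|\hat\mu_n-\mu\|_*.
\end{equation}

\smallskip
\noindent\underline{The second sample.} Send it through the optimal plan of $(\mu,\nu)$ by setting
\[
\tilde\mu_n=\frac1n\sum_{j=1}^n\gamma_{Y_j}.
\]
Write the first potential of $(\mu,\hat\nu_n)$ as $\varphi+h$. Jensen's inequality in \eqref{eq:key} gives $(\varphi+h)^\mu(y)\le\psi(y)-\gamma_y(h)$. Hence
\[
\OT^\eps_c(\mu,\hat\nu_n)=\Gamma_{\mu,\hat\nu_n}(\varphi+h)\le\mu(\varphi)+\hat\nu_n(\psi)+(\mu-\tilde\mu_n)(h).
\]
Since $h$ is a difference of two potentials, \eqref{eq:weak} bounds the last term by $2B\|\tilde\mu_n-\mu\|_*$. Together with the second inequality of \eqref{eq:tangent}, this yields
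\begin{equation}\label{eq:second}
0\le\OT^\eps_c(\mu,\hat\nu_n)-\OT^\eps_c(\mu,\nu)-(\hat\nu_n-\nu)(\psi)\le2B\|\tilde\mu_n-\mu\|_*.
\end{equation}

\smallskip
\noindent\underline{Variances.} For each $\omega$, both $\hat\mu_n(e_\omega)$ and $\tilde\mu_n(e_\omega)$ are averages of $n$ i.i.d.\ variables with modulus at most $1$ and mean $\mu(e_\omega)$. Integrating their variances against $q$ shows that $\EE\|\hat\mu_n-\mu\|_*^2$ and $\EE\|\tilde\mu_n-\mu\|_*^2$ are at most $1/n$. Likewise $\EE|(\hat\nu_n-\nu)(\psi)|^2\le\|\psi\|_\infty^2/n$, and $\|\psi\|_\infty\le C+\|c\|_\infty$ because $\psi=\varphi^\mu$. By \eqref{eq:first} and \eqref{eq:second}, the expected error is at most $(3B+C+\|c\|_\infty)\,n^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{thm:egw}}\label{sec:egwproof}

The derivatives of $c_\bA$ on $[-2,2]^{d_x}\times Q_{d_y}$ are bounded uniformly in $\bA\in\cD$. Thus Lemma \ref{lem:approx} and \eqref{eq:first} hold for all these costs with the same $C$, $B$ and $q$. Use the second inequality of \eqref{eq:tangent} in both directions between $(\mu,\nu)$ and $(\mu,\hat\nu_n)$. By \eqref{eq:gwdual}, we obtain
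\begin{equation}\label{eq:gwsplit}
\begin{aligned}
\big|\widehat\GW{}^\eps_{k,a}-\GW^\eps(\mu,\nu)\big|\lesssim{}&\min\{1,\lambda^{d_x+3}/k\}+|\sC_{\hat\mu_n,\hat\nu_n}-\sC_{\mu,\nu}|\\
&+B\|\hat\mu_n-\mu\|_*+\sup_\psi|(\hat\nu_n-\nu)(\psi)|,
\end{aligned}
\end{equation}
where $\psi$ ranges over the second potentials for all costs $c_\bA$, $\bA\in\cD$, and all marginals. The quantity $\sC_{\mu,\nu}$ is a fixed polynomial in the moments of $\mu$ and $\nu$ of order at most four, all of which lie in $[-1,1]$. So the second term has expectation $\lesssim n^{-1/2}$. The third has expectation at most $Bn^{-1/2}$. It remains to treat the fourth.

\smallskip
\noindent\underline{Reduction to exponentials.} The cost depends on $y$ only through the $d_x+1$ numbers $(\bA y,\|y\|^2)$. To use this, put $m=d_y+1$, $\bar y=(y,\|y\|^2/d_y)\in Q_m$, and $L_\bA(y,t)=(\bA y/(Md_y),\,t)$. Each row of the matrix $L_\bA$ has $\ell^1$ norm at most $1$. Hence $L_\bA\bar y\in Q_{d_x+1}$ and $\|L_\bA^\intercal\omega\|_1\le\|\omega\|_1$. Moreover,
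\[
c_\bA(x,y)=\tilde c(L_\bA\bar y,x),\qquad\text{where }\ \tilde c\big((z,t),x\big)=-32Md_y\,x\cdot z-4d_y\|x\|^2t.
\]
By \eqref{eq:schrodinger}, $\psi(y)$ equals $G(L_\bA\bar y)$ plus a constant, where $G$ has the form in Proposition \ref{prop:fourier} for the fixed cost $\tilde c$, with $d=d_x+1$ and $d'=d_x$. Define
\[
Z(\xi)=\int e_\xi(\bar y)\,d(\hat\nu_n-\nu)(y),\qquad W=\sup_{\xi\in\RR^m}\frac{|Z(\xi)|}{1+\|\xi\|_1}.
\]
Writing $G=\int v(\omega)e_\omega\,d\omega$ and using \eqref{eq:V} in dimension $d_x+1$, we get
\begin{equation}\label{eq:psiW}
|(\hat\nu_n-\nu)(\psi)|\le\int|v(\omega)|\,|Z(L_\bA^\intercal\omega)|\,d\omega\lesssim\lambda^{(d_x+3)/2}\,W,
\end{equation}
uniformly in $\psi$.

\smallskip
\noindent\underline{The bound on $W$.} Round each coordinate of $\xi$ toward zero. This gives $\xi=j+\theta$ with $j\in\ZZ^m$, $\|j\|_1\le\|\xi\|_1$ and $\theta\in Q_m$. Expanding $e_\theta$ in its power series over multi-indices $\alpha$ yields
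\[
|Z(\xi)|\le\sum_\alpha\frac{|Z_{j,\alpha}|}{\alpha!},\qquad Z_{j,\alpha}\coloneqq\int\bar y^\alpha e_j(\bar y)\,d(\hat\nu_n-\nu)(y).
\]
Let $r=m+1$. The integrands have modulus at most $1$. Applying \eqref{eq:hoeffding} to their real and imaginary parts, with $t=\pm\sqrt n$, therefore gives $\EE|Z_{j,\alpha}|^r\lesssim n^{-r/2}$. Bound the supremum over $j$ by an $\ell^r$ norm:
\[
\EE W\le\sum_\alpha\frac1{\alpha!}\bigg(\sum_{j\in\ZZ^m}\frac{\EE|Z_{j,\alpha}|^r}{(1+\|j\|_1)^r}\bigg)^{1/r}\lesssim n^{-1/2}.
\]
Here the inner series converges because $r>m$, and $\sum_\alpha1/\alpha!=e^m$. Inserting this and \eqref{eq:psiW} into \eqref{eq:gwsplit} proves the theorem.\qed

\section{Concluding Remarks and Outlook}

The cost guarantees of \cite{WG} need neither a uniform law of large numbers over networks nor a uniform approximation of the potential. The proofs above use a single property of the network class: it contains $\cF_{k,d_x}(B)$. Both theorems therefore hold unchanged when the supremum defining the estimator is taken over any larger class of continuous functions. This includes shallow networks with unrestricted weights, which are the ones used in the experiments of \cite{WG}.

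Like the theorems of \cite{WG}, ours concern the exact optimum of the empirical objective and say nothing about training. We have not tried to optimize the powers of $\lambda$. Remark \ref{rem:plan} leaves open which rules for selecting a maximizer give a population plan bound that is polynomial in $1/\eps$.

\end{document}
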